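\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Convective acceptability and non-radial stability of relativistic stars for general equations of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a static spherical perfect fluid star in general relativity has no growing non-radial mode if its Schwarzschild discriminant is non-negative. The result holds for every multipole $\ell\geq1$, at any compactness, with the full metric perturbation and with density discontinuities. It follows from an identity that writes the conserved energy of the perturbation as a sum of squares. The condition is also necessary for this energy to be non-negative. In particular, the convex density profiles found in the crust of realistic neutron star models do not signal an adiabatic instability. We derive that convexity analytically.
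\end{abstract}

\section{Introduction}

A neutron star model is of astrophysical interest only if it survives small disturbances. Since the equation of state (EoS) of dense matter is uncertain, the most useful stability tests are those valid for all EoSs. Ramos-Salamanca, N\'u\~nez and Ospino \cite{RNO} applied a list of acceptability conditions to 37 realistic EoSs. They found that the concavity condition $\rho''\leq0$, proposed in \cite{HNV} as a test for convection, fails in the inner crust in every case that they could decide. They interpreted this as an adiabatic instability.

To settle whether these stars are unstable one needs the perturbation equations. For radial perturbations the turning point principle is now a theorem \cite{HL,HX}. For non-radial perturbations of Newtonian stars, Lebovitz \cite{Leb} showed that stability is governed by the Schwarzschild discriminant $\cS$; see \cite{LWZ,Lam} for recent rigorous treatments.

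In general relativity $\cS$ still governs local buoyancy \cite{Thorne}, and the global statement has long been expected. The closest work is that of Detweiler and Ipser \cite{DI}. They excluded zero-frequency modes with $\ell\geq2$ when $\cS\neq0$, and inferred stability when $\cS>0$. That inference assumes that the modes are complete and continuously connected to those of a nearly Newtonian star, and reviews describe a proof as missing \cite{KR,FS}. It also leaves out the barotropic case $\cS=0$. Moncrief \cite{Mon} constructed the Hamiltonian of the perturbations and obtained a sufficient condition for stability, which he applied to particular families of models. The canonical energy method \cite{Fri,GSW} reduces stability to the sign of a quadratic form. Prabhu, Schiffrin and Wald \cite{PSW} proved that its kinetic part is positive, and that a negative potential part leads to exponential growth.

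The remaining step is the sign of the potential energy. We show that it is non-negative for every $\ell\geq1$ exactly when $\cS\geq0$. To our knowledge, this gives the first proof of the relativistic version of Lebovitz's theorem.

Section \ref{structure} specifies the equilibrium models, and Section \ref{conditions} explains why they violate the concavity condition. In Section \ref{energy} we derive the conserved energy and turn it into a sum of squares. Section \ref{results} contains the stability theorem and its application to realistic EoSs, and Section \ref{conclusions} states its scope.

\section{Relativistic stellar structure}\label{structure}

In geometrized units, the equilibrium metric is
\begin{equation}
\dd s^2=e^{2\nu}\dd t^2-e^{2\lambda}\dd r^2-r^2\dd\Omega^2,\qquad F\equiv e^{-2\lambda}=1-\frac{2m}{r}>0 ,
\end{equation}
and the Tolman-Oppenheimer-Volkoff equations are
\begin{equation}\label{tov}
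m'=4\pi r^2\rho,\qquad P'=-(\rho+P)\nu',\qquad g\equiv r\nu'=\frac{m/r+4\pi r^2P}{F}.
\end{equation}
The star has a regular centre, mass $M$ and radius $R$, and is surrounded by vacuum. The pressure is continuous, positive for $r<R$ and zero at $R$.

There are two sound speeds. The equilibrium one is $v^2=P'/\rho'$. The adiabatic one relates the Lagrangian changes in a moving fluid element, $\Delta P=v_a^2\Delta\rho$. Up to a positive factor, the Schwarzschild discriminant is
\begin{equation}
\cS=\frac1{v^2}-\frac1{v_a^2}.
\end{equation}

We make the following assumptions throughout.
\begin{itemize}
\item Radii $0<r_1<\dots<r_N=R$ divide the star into layers. On each layer, up to its end points other than $R$, the functions $\rho$, $v^2$ and $v_a^2$ are smooth, finite and positive.
\item The density does not jump upwards: $[\rho]\geq0$ at each $r_i$. Here $[f]=f_--f_+$ is the inner limit minus the outer one.
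\item At $R$ the density and the sound speeds may vanish or not, but $(\rho+P)/v_a^2$ is integrable. This is automatic if $\cS\geq0$.
\end{itemize}
Neither causality nor a bound on the compactness is assumed.

We write $\partial=r\,\partial/\partial r$ and define
\begin{equation}\label{defs}
\mu=4\pi r^2(\rho+P),\qquad \sigma=\frac{3m}{r}-4\pi r^2\rho,\qquad
\zeta=-4\pi r^3\rho'=g\mu\left(\frac1{v_a^2}+\cS\right).
\end{equation}
Equations (\ref{tov}) give
\begin{gather}
\sigma+\mu=1-F(1-g),\qquad \partial\lambda=\frac\mu F-g,\qquad
\partial\sigma=\zeta-\sigma,\qquad \partial\mu=(2-g)\mu-\zeta, \label{bg1}\\
F\,\partial g=g(1+F-gF)-(1+g)\sigma , \label{bg2}
\end{gather}
where (\ref{bg2}) follows by differentiating the first relation in (\ref{bg1}).

Since $\rho$ decreases outwards, it is smaller than the mean density $3m/4\pi r^3$. Hence
\begin{equation}\label{pos}
g>0\quad\text{and}\quad\sigma>0\qquad\text{for all } r>0 .
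\end{equation}
At the centre $g/r^2$, $\mu/r^2$ and $\sigma/r^4$ have positive limits. Outside the star $\sigma=3M/r=3Fg$.

\section{Physical acceptability conditions}\label{conditions}

We keep the labels of \cite{RNO}, where {\bf C6} is the dominant energy condition, {\bf C7} is causality and {\bf C10} is the radial test $\dd M/\dd\rho_c>0$. We compare the convective condition used there with the Schwarzschild condition:
\[
\textbf{C11}:\ \ \rho''\leq0,\qquad\qquad \textbf{C11}'\!:\ \ \cS\geq0\ \text{ in every layer}.
\]
The failure of {\bf C11} in a crust can be seen without integrating (\ref{tov}). Let $\Gamma=(\rho+P)v^2/P$, and define $n$ along the equilibrium by $\dd\ln n=\dd\rho/(\rho+P)$. For cold matter $n$ is the baryon density.

\begin{proposition}\label{convex}
Within each layer,
\begin{equation}\label{rho2}
\frac{r^2v^2}{\rho+P}\,\rho''=\frac{g^2}{v^2}\left(2-\Gamma-\frac{\dd\ln\Gamma}{\dd\ln n}\right)+3g^2+\frac{(1+g)\sigma-g}{F}.
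\end{equation}
In particular, $\rho''>0$ wherever $\rho+P\leq M/2\pi R^3$ and $\Gamma+\dd\ln\Gamma/\dd\ln n\leq2$.
\end{proposition}

\begin{pf}
Put $\Xi=(\rho+P)/v^2=(\rho+P)^2/\Gamma P$. Then $\rho'=-\nu'\Xi$, so $r^2\rho''/\Xi=g^2\,\dd\Xi/\dd\rho+g-\partial g$. Also $v^2\dd\Xi/\dd\rho=2(1+v^2)-\Gamma-\dd\ln\Gamma/\dd\ln n$. With (\ref{bg2}) this gives (\ref{rho2}).

Since $m/r^3$ decreases, the bound on $\rho+P$ implies $\mu\leq2m/r$, which is the same as $\sigma\geq gF$. The last two terms of (\ref{rho2}) then add up to at least $g(4gF+F-1)/F=g(2m/r+16\pi r^2P)/F>0$.
\end{pf}

For $M=1.4M_\odot$ and $R=12$ km, $M/2\pi R^3\approx2.6\times10^{14}$ g/cm$^3$, which is above crust densities. So any crustal layer with constant $\Gamma\leq2$ violates {\bf C11}, whatever the core EoS. This includes an electron-dominated outer crust with $\Gamma=4/3$. Note that (\ref{rho2}) does not contain $v_a$, which determines how a displaced element responds.

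\section{Energy of non-radial perturbations}\label{energy}

\subsection{Perturbation equations}

Let $Y$ be a real spherical harmonic of degree $\ell\geq1$, and let $\hat\nabla$ be the gradient on the unit sphere. In the Regge-Wheeler gauge \cite{RW} a polar perturbation has
\begin{equation}\label{metric}
\dd s^2=e^{2\nu}(1+2hY)\dd t^2-2HY\dd t\,\dd r-e^{2\lambda}(1+2aY)\dd r^2-r^2(1+2bY)\dd\Omega^2 .
\end{equation}
A fluid element is displaced by $r\xi Y$ in the coordinate $r$ and by $w\hat\nabla Y$ in the angles. Its pressure changes by $\Delta P=(\rho+P)\Pi Y$. All amplitudes depend on $(t,r)$. Set
\begin{equation}\label{const}
\Lambda=\tfrac12\ell(\ell+1),\qquad k=\Lambda-1,\qquad D=k+\sigma,\qquad J=D+\mu=\Lambda-F(1-g).
\end{equation}
Then $k\geq0$, $D>0$, and $J$ is positive and continuous.

With $\eta=F(\partial b-a)$, the $tt$, $tr$, $rr$ and radial-angular Einstein equations are
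\begin{gather}
\partial\eta+(2-g+\mu/F)\eta-Da-kb=-\mu\Pi/v_a^2-\zeta\xi, \label{tt}\\
\Lambda FH/2r=\big(\eta+F(1-g)b-\mu\xi\big)_t, \label{tr}\\
F\partial h+F(1+g)\partial b-F(1+2g)a-\Lambda h-kb-r^2e^{-2\nu}(b_{tt}-FH_t/r)=\mu(\Pi+g\xi), \label{rr}\\
\partial h+\partial b-(1-g)h-(1+g)a+\tfrac12re^{-2\nu}H_t=0. \label{ra}
\end{gather}
With $\Psi=\Pi+g\xi+h$, the continuity and Euler equations inside the star are
\begin{gather}
\Pi/v_a^2=-a-2b-\partial\xi-(3-g+\mu/F)\xi+2\Lambda w, \label{cont}\\
r^2e^{-2\nu}w_{tt}=-\Psi,\qquad r^2e^{-2\nu}(\xi_{tt}/F+H_t/r)=-\partial\Psi+g\cS\Pi. \label{euler}
\end{gather}
These are the standard equations \cite{TC,DL}, with $H_0=-2h$, $H_1=H$, $H_2=2a$ and $K=2b$ in the notation of \cite{RW}. We shall not need the other field equations. In particular we do not use $h=-a$, which is a field equation only for $\ell\geq2$. The system therefore also holds for $\ell=1$ \cite{CT}, in any gauge of the form (\ref{metric}).

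We call a solution \emph{regular} if it is smooth away from $r=0$ and the $r_i$, and if it and its time derivatives satisfy the following conditions, locally uniformly in $t$.
\begin{itemize}
\item At each $r_i$, the functions $a,b,\partial b,h,\xi,w,\Pi$ have finite one-sided limits where defined.
\item The quantities $b$, $h$, $\eta-\mu\xi$ and $\mu\Pi$ are continuous at each $r_i$, and so is $\xi$ for $r_i<R$.
\item As $r\to0$, $a,b,\partial b,h,\Pi=O(r^\ell)$ and $\xi,w=O(r^{\ell-2})$. As $r\to\infty$, $a,b,\partial b,h=O(r^{-3})$.
\end{itemize}
The second item gives the usual junction conditions for interfaces that move with the fluid \cite{Finn,STM}, including $\Delta P=0$ at the surface. The continuity of $\eta-\mu\xi$ is (\ref{tt}) integrated across the interface.

A \emph{growing mode} is a complex regular solution proportional to $e^{st}$ with $\mathrm{Re}\,s>0$. The condition at infinity excludes no unstable outgoing mode. For $\ell\geq2$ such a mode decays exponentially in $r$, and for $\ell=1$ the exterior field is pure gauge \cite{CT}.

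\subsection{Reduced system}

Define
\begin{equation}\label{vars}
X=\xi+b,\qquad Q=\Pi+gX,\qquad q=\eta-Db,\qquad u=(\mu X-q)/\Lambda .
\end{equation}
In vacuum, $q$ is Moncrief's variable \cite{Mon} up to a background factor. The function $u$ is continuous, because $\Lambda u=Jb-(\eta-\mu\xi)$. Outside the star all terms containing $\mu$ or $\zeta$ are absent, and we put $Q=0$ and $\Psi=h-gb$. Then $\Psi-Q=h-gb$ everywhere.

Using $\partial b=a+\eta/F$, $\partial D=\zeta-\sigma$ and (\ref{const}), equation (\ref{tt}) becomes
\begin{equation}\label{K1}
\partial q+q+\frac\Lambda F(q+Db)=-\frac{\mu\Pi}{v_a^2}-\zeta X=-\mu\left(\frac Q{v_a^2}+g\cS X\right).
\end{equation}
Equation (\ref{cont}) becomes $\Pi/v_a^2=(q+\Lambda b)/F-\partial X-(3-g+\mu/F)X+2\Lambda w$. Insert both in $\Lambda\partial u=\partial(\mu X)-\partial q$. The terms in $\partial X$ and $\zeta$ cancel, leaving
\begin{equation}\label{K2}
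F\partial u+(F+\mu)u=q+Jb+2F\mu w .
\end{equation}

By a \emph{configuration} $y$ we mean functions $(a,b,\xi,w,\Pi)$ of $r$ that satisfy (\ref{tt}), (\ref{cont}) and the regularity conditions not involving $h$. Every configuration obeys (\ref{K1}) and (\ref{K2}). At each instant, a regular solution and its time derivatives define configurations.

Equation (\ref{tr}) now reads $H=2r(b-u)_t/F$. With $Tf=r^2e^{2\lambda-2\nu}f_{tt}$, the remaining equations become
\begin{gather}
FTw=-\Psi,\qquad T(X+b-2u)=-\partial\Psi+g\cS(Q-gX)\qquad(r<R), \label{E1}\\
FTu=gq-kb+DQ-J\Psi, \label{E2}\\
FT(b-2u)=F\partial(Q-\Psi)-(1+2g)q-g\Lambda b-(\Lambda-\mu)Q+\Lambda\Psi. \label{E3}
\end{gather}
Here (\ref{E1}) is (\ref{euler}), and (\ref{E2}) is (\ref{rr}) minus $F$ times (\ref{ra}). To obtain (\ref{E3}), put $h=gb+\Psi-Q$ in (\ref{ra}) and use (\ref{bg2}), which gives
\[
FT(b-u)=F(\partial-1+g)(Q-\Psi)-(1+g)q-(k+g\Lambda)b ,
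\]
and then subtract (\ref{E2}).

\subsection{Conservation law}

Introduce the weights $W=re^{\nu+\lambda}$ and $G=r^3e^{3\lambda-\nu}$. They satisfy
\begin{equation}\label{weights}
WTf=Gf_{tt},\qquad \partial W=(1+\mu/F)W,\qquad \partial(GF)=(3-2g+\mu/F)GF .
\end{equation}
On configurations define
\begin{align}
e_K&=\mu X^2+2\Lambda\mu Fw^2+2\Lambda u(b-u),\\
e_U&=\frac{k\Lambda b^2-2\Lambda gbq-(1+2g)q^2}{F}+\frac{\mu Q^2}{v_a^2}+\mu g^2\cS X^2, \label{eU}
\end{align}
and
\begin{equation}\label{forms}
\cK=\int_0^\infty Ge_K\frac{\dd r}r,\qquad
\cU=\int_0^\infty We_U\frac{\dd r}r+\sum_i Wg[\mu]X^2\Big|_{r_i}.
\end{equation}
At $R$, $X$ always denotes its interior limit. The integrals converge under our assumptions. We use the same symbols, with two arguments, for the associated symmetric bilinear forms.

\begin{lemma}\label{weak}
For every regular solution $y$ and every configuration $\tilde y$,
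\begin{equation}\label{weakeq}
\cK(y_{tt},\tilde y)+\cU(y,\tilde y)=0 .
\end{equation}
In particular, $\cE=\cK(y_t)+\cU(y)$ is conserved.
\end{lemma}

\begin{pf}
Since $\Lambda\tilde u=\mu\tilde X-\tilde q$,
\[
e_K(Ty,\tilde y)=\mu\tilde X\,T(X+b-2u)-\tilde q\,T(b-2u)+\Lambda\tilde b\,Tu+2\Lambda\mu F\tilde w\,Tw .
\]
Substitute (\ref{E1})--(\ref{E3}) and add $e_U(y,\tilde y)$. The explicit terms in $b$, $q$ and $X$ cancel, and the sum is
\[
-\tilde q\,\partial Q-\Lambda\tilde u\,\partial\Psi
+Q\left\{\frac{\mu\tilde Q}{v_a^2}+\mu g\cS\tilde X+\frac{(\Lambda-\mu)\tilde q+\Lambda D\tilde b}{F}\right\}
-\Lambda\Psi\left\{\frac{\tilde q+J\tilde b+2F\mu\tilde w}{F}\right\}.
\]
By (\ref{K1}) the first brace is $-(\partial+1+\mu/F)\tilde q$. By (\ref{K2}) the second is $(\partial+1+\mu/F)\tilde u$. Therefore
\[
Ge_K(y_{tt},\tilde y)+We_U(y,\tilde y)=-\partial(W\Phi),
\]
where
\[
\Phi=Q\tilde q+\Lambda\Psi\tilde u=\mu\Pi\tilde X+g\mu X\tilde X+\Lambda(h-gb)\tilde u .
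\]
The product $W\Phi$ tends to zero at the centre and at infinity. The junction conditions give $[\Phi]=g[\mu]X\tilde X$. Integration over the layers and the exterior yields (\ref{weakeq}). The choice $\tilde y=y_t$ gives $\dd\cE/\dd t=0$.
\end{pf}

\subsection{Sums of squares}

Neither $e_K$ nor $e_U$ has a sign. We treat the kinetic energy first. Its positivity is known in general \cite{PSW}, but we need an explicit form that allows density jumps.

\begin{lemma}\label{kin}
For every configuration,
\begin{equation}\label{Ksq}
\cK=\int_0^\infty G\left\{\mu\Big(X-\frac{\Lambda u}J\Big)^2+2\Lambda\mu F\Big(w-\frac uJ\Big)^2+\frac{k\Lambda Fu^2}{J^2}\right\}\frac{\dd r}r .
\end{equation}
\end{lemma}

\begin{pf}
By (\ref{K2}), $Jb=F\partial u+(F+\Lambda+\mu)u-\mu(X+2Fw)$. Eliminate $b$ from $e_K$ and complete the first two squares in (\ref{Ksq}). What remains of $e_K$ is
\[
\frac{\Lambda F}J\partial(u^2)+\frac{\Lambda u^2}{J^2}\big\{2J(2F-gF+\mu)-\mu(\Lambda+2F)\big\}.
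\]
From (\ref{bg1}), $\partial J=(3-g)\mu-J+k$. With (\ref{weights}) this gives
\[
\frac1G\,\partial\Big(\frac{\Lambda GFu^2}J\Big)=\frac{\Lambda F}J\partial(u^2)+\frac{\Lambda u^2}{J^2}\big\{J(4F-2gF+\mu)-F(3-g)\mu-kF\big\}.
\]
The first brace exceeds the second by $\mu\big(J-\Lambda+F(1-g)\big)+kF=kF$. Finally, $GFu^2/J$ is continuous, is $O(r^3)$ at the centre and is $O(r^{-2})$ at infinity, so its derivative integrates to zero.
\end{pf}

The next identity is the main step. Adding a total derivative to complete a square is Legendre's classical device, familiar in black hole theory as the $S$-deformation \cite{IK}. The difficulty is to find a total derivative that works for every star. Define
\begin{equation}\label{Theta}
\Theta=\frac\sigma g+\frac k{1+g},\qquad \theta=\frac q\Theta,\qquad Z=gX+\theta .
\end{equation}
By (\ref{pos}), $\Theta>0$. This choice was suggested by the variable $h+b$ used by Hartle for slowly rotating stars \cite{Hartle}: in the static case with $\Psi=0$, equation (\ref{E2}) turns $h+b=0$ into $q=-(1+g)\Theta b$.

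\begin{lemma}\label{pot}
For every configuration, $\Theta Z$ is continuous at each $r_i$, and
\begin{align}
\cU={}&\int_0^\infty W\left\{\frac{k\Lambda}F\Big(b+\frac\theta{1+g}\Big)^2+\frac{2k\,\theta^2}{(1+g)^2}+\frac\mu{v_a^2}(Q+\theta)^2+\mu\,\cS Z^2\right\}\frac{\dd r}r \nonumber\\
&+\sum_i\frac{W[\mu]\,(\Theta Z)^2}{g\,\Theta_-\Theta_+}\bigg|_{r_i}. \label{Usq}
\end{align}
\end{lemma}

\begin{pf}
Away from the $r_i$,
\[
W^{-1}\partial(Wq\theta)=2\theta\,\partial q+\theta^2\big\{(1+\mu/F)\Theta-\partial\Theta\big\}.
\]
Take $\partial q$ from (\ref{K1}), put $q=\Theta\theta$, and use $\mu/v_a^2+\mu\cS=\zeta/g$. Then
\begin{equation}\label{step}
e_U-\frac{\partial(Wq\theta)}W=\frac\mu{v_a^2}(Q+\theta)^2+\mu\cS Z^2+\frac{k\Lambda b^2+2\Lambda(D-g\Theta)b\theta+\mathcal R\theta^2}F,
\end{equation}
where $D-g\Theta=k/(1+g)$ and
\[
\mathcal R=F(\partial\Theta-\zeta/g)+(F+2\Lambda-\mu)\Theta-(1+2g)\Theta^2 .
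\]

To evaluate $\mathcal R$, write $A=\sigma/g$, $B=k/(1+g)$ and $E=1+F-gF$, so that $\Theta=A+B$. Equations (\ref{bg1}) and (\ref{bg2}) give
\begin{align*}
F(\partial A-\zeta/g)&=-(F+E)A+(1+g)A^2,\\
F\,\partial B&=gAB-\frac{gE}{1+g}B,\\
F+2\Lambda-\mu&=F+E+gA+2(1+g)B .
\end{align*}
On substitution, the coefficients of $A$, $A^2$ and $AB$ in $\mathcal R$ all vanish. The rest is
\begin{equation}\label{riccati}
\mathcal R=B^2+\Big(F+\frac E{1+g}\Big)B=\frac{k(\Lambda+2F)}{(1+g)^2}.
\end{equation}
Thus the right side of (\ref{step}) is the brace in (\ref{Usq}).

It remains to collect the boundary terms. The function $Wq\theta=Wq^2/\Theta$ is $O(r)$ at the centre, even for $\ell=1$, and is $O(r^{-5})$ at infinity. By (\ref{forms}), each interface therefore contributes $W\big([q\theta]+g[\mu]X^2\big)$.

The continuity of $u$ and of $\sigma+\mu$ gives $[q]=[\mu]X$ and $[\Theta]=-[\mu]/g$. Hence $\Theta Z=g\Theta X+q$ is continuous. From $q\theta=(\Theta Z)^2/\Theta-2gX\,\Theta Z+g^2X^2\Theta$ we obtain
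\[
[q\theta]+g[\mu]X^2=(\Theta Z)^2\Big(\frac1{\Theta_-}-\frac1{\Theta_+}\Big)=\frac{[\mu](\Theta Z)^2}{g\,\Theta_-\Theta_+},
\]
as required.
\end{pf}

As a check, consider the Newtonian limit of a homogeneous incompressible star, where the same algebra applies with $1/v_a^2=\cS=0$. Its $\ell=2$ mode has $X=1$ and $w=1/2$. With $\epsilon=M/R$, we have $a=b=\frac35\epsilon(r/R)^2$ inside and $a=b=\frac35\epsilon(R/r)^3$ outside. The interior, the exterior and the surface contribute $\frac9{50}$, $\frac{54}{125}$ and $\frac{147}{250}$ times $R\epsilon^2$ to (\ref{Usq}). So $\cU=\frac65R\epsilon^2$, while $\cK=\frac32R^3\epsilon$. The ratio is Kelvin's squared frequency, $4M/5R^3$.

\section{Results and discussion}\label{results}

\begin{theorem}\label{main}
Consider a star as in Section \ref{structure} and any $\ell\geq1$.
\begin{itemize}
\item[(a)] The potential energy $\cU$ is non-negative on all configurations if and only if $\cS\geq0$ in every layer.
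\item[(b)] If $\cS\geq0$, there is no growing mode, polar or axial, apart from pure gauge modes with $\ell=1$.
\item[(c)] If $\cS\geq0$ and $\ell\geq2$, every regular polar solution satisfies, for all $t$,
\begin{equation}\label{bound}
\int_0^\infty\big\{b^2+q^2+r^2u_t^2+r^2\mu(X_t^2+w_t^2)\big\}\dd r\leq C\,\cE(0),
\end{equation}
where $C$ depends only on the star and on $\ell$.
\item[(d)] If $\cS<0$ somewhere, there are a compactly supported configuration $y_0$ with $\cK(y_0)>0$ and a number $\omega>0$ with the following property. Any regular solution with $y(0)=y_0$ and $y_t(0)=0$ obeys $\cK(y(t))\geq\cK(y_0)\cosh^2\omega t$.
\end{itemize}
\end{theorem}

\begin{pf}
(a) If $\cS\geq0$, every term of (\ref{Usq}) is non-negative. Otherwise $\cS<0$ on an interval inside a layer. Choose a smooth $\xi\not\equiv0$ supported there. Put $a=b=0$ and $\Pi=-gv_a^2\xi/v^2$, and define $w$ by (\ref{cont}). Then (\ref{tt}) holds, so this is a configuration $y_0$. It has $q=0$, $X=\xi$ and $Q=-gv_a^2\cS\xi$, and (\ref{eU}) gives
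\[
\cU(y_0)=\int W\mu g^2\,\frac{v_a^2}{v^2}\,\cS\,\xi^2\,\frac{\dd r}r<0 .
\]

(b) For a polar mode $e^{st}y$, take $\tilde y=\bar y$ in (\ref{weakeq}):
\[
s^2\cK(y,\bar y)+\cU(y,\bar y)=0 .
\]
Both forms are real and non-negative. Since $\mathrm{Re}\,s>0$, the number $s^2$ does not lie in $(-\infty,0]$. Hence $\cK(y,\bar y)=0$.

For $\ell\geq2$, Lemma \ref{kin} gives $u=0$ everywhere and $X=w=0$ in the star. Then $q=0$ by (\ref{vars}) and $b=0$ by (\ref{K2}). It follows that $\eta$, $a$, $\xi$ and $H$ vanish. Equation (\ref{cont}) gives $\Pi=0$, and (\ref{E2}) gives $\Psi=0$, so $h=0$. The mode vanishes.

For $\ell=1$, Lemma \ref{kin} gives only $X=w=u/J$ in the star. In this case the form (\ref{metric}) is preserved by the gauge vectors whose $t$, $r$ and angular components are
\[
\big(r^2e^{-2\nu}\kappa_tY,\ \ -rF(\partial\kappa)Y,\ \ \kappa\hat\nabla Y\big),
\]
for any $\kappa(t,r)$. The corresponding pure gauge solution has
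\[
\xi=F\partial\kappa,\qquad w=-\kappa,\qquad b=-\xi-\kappa,\qquad a=-\partial\xi-(1-g+\mu/F)\xi .
\]
For this solution $\eta=-\sigma\xi$, $q=\sigma\kappa$ and $X=w=u/J=-\kappa$. Add it to the mode, with $\kappa$ equal to the mode's $u/J$. The sum has $u=X=w=0$, so it vanishes in every layer and outside by the previous paragraph. The mode is therefore pure gauge. Both $\kappa$ and $\partial\kappa$ are continuous at the interfaces, because the mode's $u/J$ and $b$ are.

The axial case is classical \cite{TC,CT,CF}. For $\ell=1$ the perturbations are stationary up to gauge. For $\ell\geq2$ a mode is determined by a solution of $\psi_{xx}=(s^2+V)\psi$, where $\dd x=e^{\lambda-\nu}\dd r$ and
\[
V=e^{2\nu}\Big(\frac{2\Lambda}{r^2}-\frac{6m}{r^3}+4\pi(\rho-P)\Big)=r\Big(\frac1r\Big)_{xx}+\frac{2ke^{2\nu}}{r^2}.
\]
For a regular decaying solution, $\int\{s^2|\psi|^2+r^{-2}|(r\psi)_x|^2+2ke^{2\nu}r^{-2}|\psi|^2\}\dd x=0$. This forces $\psi=0$.

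(c) By Lemmas \ref{weak}--\ref{pot}, each square in $\cK(y_t)$ and $\cU(y)$ has integral at most $\cE(0)$. For $\ell\geq2$ we have $k\geq2$ and $0<\sigma/g\leq3$. So $W/r$, $G/r^3$, $F$, $1+g$, $J$ and $\Theta$ lie between positive constants, and $\mu$ is bounded. The first two squares in (\ref{Usq}) then control $b$ and $q$, and those in (\ref{Ksq}) control the other terms.

(d) We use the convexity argument of Laval, Mercier and Pellat \cite{LMP}; compare \cite{PSW}. The configuration $y_0$ in (a) has $X-\Lambda u/J=D\xi/J\not\equiv0$, so $\cK(y_0)>0$. Put $\omega^2=-\cU(y_0)/\cK(y_0)$ and $I(t)=\cK(y(t))$. Lemma \ref{weak} gives
\[
I_{tt}=4\cK(y_t)-2\cE=4\cK(y_t)+2\omega^2I(0).
\]
Since $I_t(0)=0$, $I$ increases for $t>0$. The Cauchy-Schwarz inequality gives $I_t^2\leq4I\cK(y_t)$. So $f=\ln(I/I(0))$ satisfies $f_{tt}\geq2\omega^2e^{-f}$. Multiplying by $f_t$ and integrating gives $f_t^2\geq4\omega^2(1-e^{-f})$. A second integration gives $e^{f/2}\geq\cosh\omega t$.
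\end{pf}

The EoSs studied in \cite{RNO} describe cold matter in its ground state. For such matter {\bf C11}$'$ needs no numerical test.

\begin{corollary}\label{cold}
Let a star as in Section \ref{structure} be made of cold matter whose composition minimizes the energy at each baryon density. Suppose that the perturbed matter either follows the equilibrium EoS or keeps its composition frozen. Then the star has no physical growing non-radial mode, whatever its central density.
\end{corollary}

\begin{pf}
In the first case $v_a=v$ and $\cS=0$. The second case is the usual composition stratification \cite{RG}. Let $\varepsilon(n)$ be the energy density with the composition frozen at its equilibrium value at $n_0$. Then $\varepsilon(n)-\rho(n)\geq0$, with equality at $n_0$. At that point the first derivatives agree and $\varepsilon_{nn}\geq\rho_{nn}$. Hence $v_a^2=n\varepsilon_{nn}/\varepsilon_n\geq n\rho_{nn}/\rho_n=v^2$, so $\cS\geq0$. Theorem \ref{main}(b) applies in both cases.
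\end{pf}

Table 1 of \cite{RNO} marks 31 EoSs as failing {\bf C11}. It gives no verdict for H4, H5, H7 or the self-bound SQM1--3. Corollary \ref{cold} covers all 37, for any monotone, piecewise smooth interpolation of the tables down to $P=0$ that meets the assumptions of Section \ref{structure}. As perfect fluid models, none of them has a growing convective mode, in the inner crust or elsewhere. Any growing mode they have must be radial.

Thus {\bf C11} is not necessary for stability: a cold star with a crust as in Proposition \ref{convex} violates it and has no growing non-radial mode. It is not sufficient either. The profile $\rho(r)$ does not depend on $v_a$, and a concave profile with $v_a<v$ in some shell falls under Theorem \ref{main}(d).

\section{Conclusions}\label{conclusions}

For static spherical perfect fluid stars, the local condition $\cS\geq0$ is equivalent to non-negativity of the energy in every polar multipole $\ell\geq1$, and it excludes all growing non-radial modes. The proof rests on identity (\ref{Usq}). It uses neither completeness of modes nor continuation from a Newtonian star, and it includes barotropic matter, density jumps and self-bound surfaces. For isotropic models, {\bf C11}$'$ should therefore replace {\bf C11} among the acceptability conditions. The findings of \cite{RNO} on {\bf C6}, {\bf C7} and {\bf C10} are unaffected.

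The results are linear and adiabatic. Parts (c) and (d) of Theorem \ref{main} are estimates for regular solutions; we have not addressed their existence or decay. Rotation, crust elasticity, magnetic fields, heat transport and phase conversion at interfaces are outside the model.

\section*{References}
\begin{thebibliography}{99}
\bibitem{RNO} Ramos-Salamanca D L, N\'u\~nez L A and Ospino J 2021 Physical acceptability conditions for realistic neutron star equations of state, arXiv:2102.00340
\bibitem{HNV} Hern\'andez H, N\'u\~nez L A and V\'asquez-Ram\'{\i}rez A 2018 Convection and cracking stability of spheres in General Relativity, arXiv:1808.10526
\bibitem{HL} Had\v{z}i\'c M and Lin Z 2021 {\it Commun. Math. Phys.} {\bf 387} 729
\bibitem{HX} Hao Z and Xu J 2026 Linear stability and a turning point principle for barotropic liquid stars with a free boundary in general relativity, arXiv:2610.32138
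\bibitem{Leb} Lebovitz N R 1965 {\it Astrophys. J.} {\bf 142} 229; 1966 {\it Astrophys. J.} {\bf 146} 946
\bibitem{LWZ} Lin Z, Wang Y and Zhu H 2026 Stability of non-isentropic gaseous stars, arXiv:2609.14250
\bibitem{Lam} Lam K M 2026 Nonradial linear stability of liquid Lane-Emden stars, arXiv:2603.03548
\bibitem{Thorne} Thorne K S 1966 {\it Astrophys. J.} {\bf 144} 201
\bibitem{DI} Detweiler S L and Ipser J R 1973 {\it Astrophys. J.} {\bf 185} 685
\bibitem{KR} Kokkotas K D and Ruoff J 2002 Instabilities of relativistic stars, arXiv:gr-qc/0212105
\bibitem{FS} Friedman J L and Stergioulas N 2011 Stability of relativistic stars {\it Bull. Astron. Soc. India} {\bf 39} 21
\bibitem{Mon} Moncrief V 1974 {\it Ann. Phys. (N.Y.)} {\bf 88} 323 and 343
\bibitem{Fri} Friedman J L 1978 {\it Commun. Math. Phys.} {\bf 62} 247
\bibitem{GSW} Green S R, Schiffrin J S and Wald R M 2013 Dynamic and thermodynamic stability of relativistic, perfect fluid stars, arXiv:1309.0177
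\bibitem{PSW} Prabhu K, Schiffrin J S and Wald R M 2016 A variational principle for the axisymmetric stability of rotating relativistic stars, arXiv:1606.00859
\bibitem{RW} Regge T and Wheeler J A 1957 {\it Phys. Rev.} {\bf 108} 1063
\bibitem{TC} Thorne K S and Campolattaro A 1967 {\it Astrophys. J.} {\bf 149} 591
\bibitem{DL} Detweiler S and Lindblom L 1985 {\it Astrophys. J.} {\bf 292} 12
\bibitem{CT} Campolattaro A and Thorne K S 1970 {\it Astrophys. J.} {\bf 159} 847
\bibitem{Finn} Finn L S 1987 {\it Mon. Not. R. Astron. Soc.} {\bf 227} 265
\bibitem{STM} Sotani H, Tominaga K and Maeda K 2001 {\it Phys. Rev.} D {\bf 65} 024010
\bibitem{IK} Ishibashi A and Kodama H 2003 {\it Prog. Theor. Phys.} {\bf 110} 901
\bibitem{Hartle} Hartle J B 1967 {\it Astrophys. J.} {\bf 150} 1005
\bibitem{CF} Chandrasekhar S and Ferrari V 1991 {\it Proc. R. Soc. Lond.} A {\bf 432} 247
\bibitem{LMP} Laval G, Mercier C and Pellat R 1965 {\it Nucl. Fusion} {\bf 5} 156
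\bibitem{RG} Reisenegger A and Goldreich P 1992 {\it Astrophys. J.} {\bf 395} 240
\end{thebibliography}

\end{document}
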